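\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\bf\large Primitivity of modular group algebras is not a Borel property}
\vskip 5mm
AMS Subject Classification: 16S34, 16D60, 20C07, 03E15\\
Keywords: group algebras, primitivity, metabelian groups, analytic sets.
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the primitivity problem for group algebras. Our main result is
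that, for every field $K$ of positive characteristic, the countable groups
$G$ for which $K[G]$ is primitive do not form a Borel class. This remains
true among metabelian groups with trivial FC-centre and semiprimitive group
algebra. In particular, there is a countable group with trivial FC-centre
whose group algebra over every field of characteristic $p$ is semiprimitive
but not primitive. Both results follow from a geometric criterion for the
primitivity of the group algebras of a family of lamplighter groups.
\end{abstract}

\section{Introduction}

We consider the group algebra $K[G]$ of a countable group $G$ over a field
$K$. A ring is \emph{primitive} if it has a faithful simple module, and
\emph{semiprimitive} if its Jacobson radical is zero. Kaplansky
\cite[Problem 17]{Ka} asked whether the group algebra of a non-trivial group
can be primitive. Formanek and Snider \cite{FoS} showed that it can, and
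their work led to the following problem, known as the primitivity problem
(see \cite[Chapter 9]{Pa}).

\begin{prob}\label{prob}
Find necessary and sufficient conditions on $G$ and $K$ for $K[G]$ to be
primitive.
\end{prob}

Recall that the \emph{FC-centre} $\Delta(G)$ consists of the elements with
finitely many conjugates. Problem \ref{prob} has a simple answer for several
classes of groups. If $G$ is countable and locally finite, then $K[G]$ is
primitive exactly when it is prime and semiprimitive \cite{FoS,FiS}. If $G$
is non-trivial and polycyclic-by-finite, then $K[G]$ is primitive exactly
when $\Delta(G)=1$ and $K$ is not algebraic over a finite field
\cite{D2,FP,Ro}. Brookes and Brown \cite{BB} settled the case of countable
nilpotent groups, and Brookes \cite{Br} treated soluble groups with trivial
periodic radical. Many groups with free subgroups have primitive group
algebras over all fields \cite{Fo,AN,AD}; most recently, Flores \cite{Fl}
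proved this for non-trivial countable linear groups with trivial amenable
radical.

These results suggest that, over a large enough field, a semiprimitive group
algebra should be primitive as soon as $\Delta(G)=1$. Some restriction on
$G$ is needed, since Domanov \cite{D1} found a prime, von Neumann regular
group algebra that is not primitive, but his group is uncountable. We show
that in positive characteristic countability does not help, and that no
condition of a comparable kind can be added to repair the statement.

To make this precise, we regard a countable group as a quotient
$F_\infty/N$ of the free group of countably infinite rank. The normal
subgroups $N$ form a closed subspace $\mathcal G$ of $\{0,1\}^{F_\infty}$.
A property of groups defines a Borel subset of $\mathcal G$ whenever it can
be written using equations, negation, quantifiers over group elements, and
countable conjunctions and disjunctions. Examples are the condition
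$\Delta(G)=1$ and, for countable $K$, the primeness and the semiprimitivity
of $K[G]$. Thus the criteria above for locally finite and polycyclic groups
are Borel.

Our main result is that Problem \ref{prob} has no solution of this kind in
positive characteristic.

\begin{thm}\label{thm:main}
Let $K$ be a field of characteristic $p>0$. Then neither of the sets
\[
\{G\in\mathcal G: K[G]\text{ is primitive}\},\qquad
\{G\in\mathcal G: G\text{ has a faithful irreducible $K$-representation}\}
\]
is Borel, and if $K$ is countable then both are complete analytic. Moreover,
no Borel set agrees with either of them on the residually finite metabelian
groups $G$ for which $\Delta(G)=1$ and $K[G]$ is semiprimitive.
\end{thm}

Representations may be infinite-dimensional, and irreducibility is meant
algebraically. Theorem \ref{thm:main} is an anti-classification result of
the type obtained by Riggs \cite{Ri} for decomposability of torsion-free
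abelian groups. The groups involved can be written down explicitly, and the
simplest non-primitive one gives the following.

\begin{thm}\label{thm:example}
For each prime $p$ there is a countable, residually finite, metabelian group
$G$ with $\Delta(G)=1$ such that, for every field $K$ of characteristic $p$,
the algebra $K[G]$ is prime and semiprimitive but not primitive. In fact $G$
has no faithful irreducible representation over $K$.
\end{thm}

We know of no earlier countable group with trivial FC-centre whose group
algebras over arbitrarily large fields are semiprimitive and not primitive.
By contrast, every countable group with trivial FC-centre has a faithful
irreducible unitary representation \cite{BH}. Our groups are not finitely
generated and we use the characteristic in an essential way, so we make no
claim about finitely generated groups or about characteristic zero.

We prove these theorems by attaching a lamplighter group to a countable
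family of hyperplanes, and showing that its group algebra is primitive
exactly when the family has a chamber. A faithful simple module produces
walks which must keep moving away from each hyperplane, and the limiting
directions of these walks give a chamber. Conversely, a chamber lets us write
down a uniquely decodable family of elements meeting every nonzero ideal.

In Section 2 we define the groups and give examples. In Section 3 we
describe the ideals of their group algebras and prove semiprimitivity. In
Section 4 we prove the criterion and deduce the two theorems.

\section{Arrangements and lamplighter groups}

In this section we introduce the groups that we use. Throughout, $p$ is a
prime, $K$ is a field of characteristic $p$, and $\N=\{0,1,2,\ldots\}$.

\begin{defn}
An \emph{arrangement} is a pair $(\Gamma,\Lambda)$, where $\Gamma$ is a
countable free abelian group and $\Lambda=(\lambda_i)_{i\in\N}$ is a
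sequence of nonzero homomorphisms $\Gamma\to\Z$ with
$\bigcap_i\ker\lambda_i=0$. Repetitions are allowed.
\end{defn}

We extend each $\lambda_i$ linearly to $V=\Gamma\otimes_\Z\R$. Note that a
vector of $V$ has only finitely many nonzero coordinates in a basis of
$\Gamma$.

\begin{defn}
For a sequence of signs $\eps=(\eps_i)\in\{\pm1\}^\N$ put
\[
C_\eps=\{\theta\in V:\ \eps_i\lambda_i(\theta)\ge0\text{ for all }i\}.
\]
We call the convex cone $C_\eps$ a \emph{chamber} if no $\lambda_i$ vanishes
identically on it.
\end{defn}

We give two examples.

\begin{ex}
If $\Gamma$ has finite rank, then there is a chamber. Indeed, some
$\theta\in V$ lies on none of the countably many hyperplanes
$\lambda_i=0$, and we take $\eps_i$ to be the sign of $\lambda_i(\theta)$.
\end{ex}

\begin{ex}\label{ex:none}
Let $\Gamma$ have basis $e_0,e_1,\ldots$, and let $\Lambda$ list all nonzero
homomorphisms $\Gamma\to\Z$ that vanish on all but finitely many $e_n$. Then
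there is no chamber. For if $\theta,\theta'\in V$ are linearly independent,
rational approximation gives an $i$ with
$\lambda_i(\theta)>0>\lambda_i(\theta')$. Hence each $C_\eps$ is contained
in a line, and so some coordinate function vanishes on it.
\end{ex}

\begin{defn}
Let $A$ be the elementary abelian $p$-group with basis
$\{a_{i,n}: i\in\N,\ n\in\Z\}$. The \emph{lamplighter group} of the
arrangement is $G(\Gamma,\Lambda)=A\rtimes\Gamma$, where, writing $t^\gamma$
for the element corresponding to $\gamma\in\Gamma$, we have
\[
t^\gamma a_{i,n}t^{-\gamma}=a_{i,\,n+\lambda_i(\gamma)} .
\]
We write $A_i$ for the normal subgroup generated by the $a_{i,n}$ with
$n\in\Z$.
\end{defn}

\begin{rem}\label{rem:group}
The group $G=G(\Gamma,\Lambda)$ is countable, metabelian and residually
finite, and $\Delta(G)=1$.
\end{rem}

\begin{proof}
The first two properties are clear. The projection $A\to A_i$ and the map
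$\lambda_i$ define a homomorphism from $G$ to the residually finite group
$(\Z/p\Z)\wr\Z$, and these homomorphisms separate the elements of $G$. Let
$g=at^\gamma\ne1$ with $a\in A$. If $\lambda_i(\gamma)\neq0$ for some $i$,
then the conjugates of $g$ by the $a_{i,n}$, $n\in\Z$, are distinct.
Otherwise $g=a$ has a non-trivial component in some $A_i$, and its
conjugates by the powers of $t^\beta$ are distinct whenever
$\lambda_i(\beta)\ne0$.
\end{proof}

We now describe the group algebra. Put $x_{i,n}=a_{i,n}-1$. As $K$ has
characteristic $p$, the algebra $K[A]$ is the polynomial ring in the
$x_{i,n}$ modulo the relations $x_{i,n}^p=0$, and
\begin{equation}\label{eq:shift}
t^\gamma x_{i,n}=x_{i,\,n+\lambda_i(\gamma)}\,t^\gamma .
\end{equation}

\begin{defn}
A \emph{monomial} is an element $mt^\gamma$, where $m$ is a nonzero
(possibly empty) product of the $x_{i,n}$. We call $\gamma$ its
\emph{displacement}. We say that it \emph{marks site $n$ on line $i$} if
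$x_{i,n}$ is one of the factors of $m$.
\end{defn}

The monomials form a basis of $K[G]$, and a product of monomials is a
monomial or zero. If $a,a',c$ are monomials and $ac=a'c\ne0$, then $a=a'$.
By \eqref{eq:shift}, when a product of monomials is written in the form
$mt^\gamma$, the sites marked by each factor are shifted by the sum of the
displacements of the factors to its left.

\section{Primitivity and semiprimitivity}

In this section we collect the ring-theoretic facts that we need. The map
$g\mapsto g^{-1}$ induces an anti-automorphism of a group algebra, so there
is no difference between left and right primitivity. We work with left
modules and use the following criterion of Formanek \cite{Fo}.

\begin{rem}\label{rem:formanek}
Suppose that a ring $R$ has a proper left ideal $L$ such that $L+I=R$ for
every nonzero ideal $I$. Then $R$ is primitive.
\end{rem}

\begin{proof}
A maximal left ideal $L'\supseteq L$ contains no nonzero ideal, so $R/L'$ is
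faithful.
\end{proof}

Fix an arrangement and put $G=G(\Gamma,\Lambda)$. For $k\in\N$ let
\[
\sigma_k=\prod_{i=0}^{k}\ \prod_{n=-k}^{k}x_{i,n}^{\,p-1}.
\]
The next lemma is an instance of the standard intersection theorems for
soluble groups (see \cite[Chapter 9]{Pa}). We include the short proof.

\begin{lem}\label{lem:ideal}
Every nonzero ideal $I$ of $K[G]$ contains $\sigma_k$ for all large $k$.
\end{lem}

\begin{proof}
Choose a nonzero $f=\sum_\beta f_\beta t^\beta\in I$, with
$f_\beta\in K[A]$, having as few nonzero coefficients $f_\beta$ as possible.
We may assume that $f_0\ne0$. Suppose that $f_\gamma\ne0$ for some
$\gamma\ne0$. Choose $i$ with $\lambda_i(\gamma)\ne0$, and choose $n$ so that
neither $x=x_{i,n}$ nor $x'=x_{i,n+\lambda_i(\gamma)}$ appears in $f_0$.
Then
\[
x'f-fx=\sum_\beta f_\beta\,(x'-x_{i,n+\lambda_i(\beta)})\,t^\beta
\]
lies in $I$. Its coefficient at $\gamma$ is zero and its coefficient at $0$
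is $f_0(x'-x)\neq0$. This contradicts the choice of $f$, so $f\in K[A]$.

For large $k$, every variable of $f$ appears in $\sigma_k$. Let $m$ be a
monomial of least degree in $f$, and write $\sigma_k=mm'$. Every other
monomial of $f$ has a larger exponent than $m$ in some variable, and so is
annihilated by $m'$. Thus $fm'$ is a nonzero scalar multiple of $\sigma_k$.
\end{proof}

\begin{prop}\label{prop:semi}
The algebra $K[G]$ is prime and semiprimitive.
\end{prop}

\begin{proof}
Given $k$, choose $\gamma\in\Gamma$ with $\lambda_i(\gamma)\ne0$ for all
$i\le k$. Replacing $\gamma$ by a multiple, we may assume that
$|\lambda_i(\gamma)|>2k$ for $i\le k$ and that $\lambda_0(\gamma)>0$. Put
$y=\sigma_kt^\gamma$. The factors of $y^n$ mark disjoint sets of sites, so
$y^n\ne0$ for all $n$. By Lemma \ref{lem:ideal}, any two nonzero ideals both
contain such an element $y$, and hence $K[G]$ is prime.

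If the Jacobson radical were nonzero, it would contain such a $y$, and $1-y$
would have an inverse $z$. Then $z=1+y+\cdots+y^{n-1}+zy^n$ for all $n$.
Grade $K[G]$ by giving $mt^\beta$ degree $\lambda_0(\beta)$, so that $y$ is
homogeneous of positive degree. Letting $n$ grow, we see that every $y^j$ is
a homogeneous component of $z$, which is impossible.
\end{proof}

\section{Proofs}

We deduce Theorems \ref{thm:main} and \ref{thm:example} from the following
criterion.

\begin{thm}\label{thm:criterion}
Let $(\Gamma,\Lambda)$ be an arrangement, let $G=G(\Gamma,\Lambda)$, and let
$K$ be a field of characteristic $p$. The following are equivalent:
\begin{enumerate}
\item $K[G]$ is primitive;
\item $G$ has a faithful irreducible representation over $K$;
\item $(\Gamma,\Lambda)$ has a chamber.
\end{enumerate}
\end{thm}

Clearly (1) implies (2). We begin by showing that (2) implies (3).

Let $M$ be a simple $K[G]$-module on which $G$ acts faithfully, and fix a
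nonzero $v\in M$. The monomials that mark some site on line $i$ span an
ideal $I_i$. Since $A_i$ acts non-trivially, we have $I_iv=I_iM=M$. Hence
\[
v=f_iv\qquad\text{for some }f_i\in I_i .
\]
Let $B_i$ be the finite set of monomials appearing in $f_i$. Choose
$R_i\in\N$ so that each element of $B_i$ marks a site $n$ on line $i$ with
$|n|\le R_i$. Let $P_i\subseteq V$ be the convex hull of the displacements
of the elements of $B_i$. It is a compact subset of a finite-dimensional
subspace.

\begin{defn}
A \emph{step of type $i$} is a pair $(i,w)$ with $w\in B_i$. A \emph{walk}
is a finite sequence of steps $(i_1,w_1),\ldots,(i_s,w_s)$ such that
$w_1\cdots w_rv\ne0$ for every $r\le s$. Its \emph{position} is the sum of
the displacements of $w_1,\ldots,w_s$. A \emph{$k$-extension} of a walk is a
walk obtained by appending zero or more steps of type at most $k$.
\end{defn}

The empty sequence is a walk, and initial segments of walks are walks. Since
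$v=f_iv$, \emph{every walk can be extended by a step of any prescribed
type}. The characteristic enters through the following bound.

\begin{lem}\label{lem:count}
Let $i,R\in\N$. In any walk, at most $(p-1)(2R+2R_i+1)$ steps of type $i$
start from a position $\pi$ with $|\lambda_i(\pi)|\le R$.
\end{lem}

\begin{proof}
Each such step contributes a factor $x_{i,n}$ with $|n|\le R+R_i$ to the
nonzero product $w_1\cdots w_s$, and $x_{i,n}^p=0$.
\end{proof}

\begin{lem}\label{lem:signs}
For each $k$ there are a walk $W$ and signs $\eps_0,\ldots,\eps_k$ such that
the position $\pi$ of every $k$-extension of $W$ satisfies
$\eps_i\lambda_i(\pi)\ge0$ for all $i\le k$.
\end{lem}

\begin{proof}
Fix $i\le k$ and a walk $W_0$. We claim that $W_0$ has a $k$-extension $W_1$
such that $\lambda_i$ is either nonnegative at the positions of all
$k$-extensions of $W_1$, or nonpositive at all of them. This property passes
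to $k$-extensions of $W_1$, so the lemma follows by applying the claim for
$i=0,\ldots,k$ in turn.

Suppose that the claim fails. A step of type at most $k$ changes $\lambda_i$
by at most some constant $D\in\N$. Let $W'$ be any $k$-extension of $W_0$.
It has $k$-extensions on which $\lambda_i$ is positive and $k$-extensions on
which $\lambda_i$ is negative. Following one of these until the sign first
changes, we obtain a $k$-extension of $W'$ whose position $\pi$ satisfies
$|\lambda_i(\pi)|\le D$. We append a step of type $i$ to it and repeat. This
produces walks with arbitrarily many steps of type $i$ starting from such
positions, contrary to Lemma \ref{lem:count}.
\end{proof}

\begin{prop}\label{prop:necessary}
If $G$ has a faithful irreducible representation over $K$, then
$(\Gamma,\Lambda)$ has a chamber.
\end{prop}

\begin{proof}
Put $c=1/(2p-2)$. Fix $k$, and take a walk $W$ and signs
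$\eps_0^{(k)},\ldots,\eps_k^{(k)}$ as in Lemma \ref{lem:signs}. Let $j\le k$.
Append steps of type $j$ to $W$ indefinitely, and let $\pi_n$ be the
position after $n$ of them. By Lemma \ref{lem:count},
\[
N\le(p-1)\Bigl(2\max_{n<N}|\lambda_j(\pi_n)|+2R_j+1\Bigr)
\qquad\text{for all }N\ge 1,
\]
and hence $\limsup_n|\lambda_j(\pi_n)|/n\ge c$. The vectors
$(\pi_n-\pi_0)/n$ lie in $P_j$, and $\eps_i^{(k)}\lambda_i(\pi_n)\ge0$ for
$i\le k$. So a suitable limit point $\theta_j^{(k)}\in P_j$ satisfies
\[
\eps_j^{(k)}\lambda_j(\theta_j^{(k)})\ge c,\qquad
\eps_i^{(k)}\lambda_i(\theta_j^{(k)})\ge0\quad(i\le k).
\]
Neither $c$ nor $P_j$ depends on $k$. By a diagonal argument, there is a
sequence of values of $k$ tending to infinity along which each
$\eps_i^{(k)}$ is eventually equal to some $\eps_i$, and each
$\theta_j^{(k)}$ converges to some $\theta_j\in P_j$. Then
$\theta_j\in C_\eps$ and $\eps_j\lambda_j(\theta_j)\ge c$ for every $j$.
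Thus $C_\eps$ is a chamber.
\end{proof}

We next show that (3) implies (1). We apply Remark \ref{rem:formanek} to a
family of elements that meets every nonzero ideal and whose products can be
decoded uniquely. Bell and Pekcagliyan \cite{BP} use uniquely decodable words
in a similar way for monomial algebras. Here there are two further
difficulties: the $x_{i,n}$ commute and are nilpotent, and a chamber need not
contain any nonzero point of $\Gamma$.

Let $C_\eps$ be a chamber. Replacing $\lambda_i$ by $\eps_i\lambda_i$ only
renames $a_{i,n}$ as $a_{i,\eps_in}$, so we may assume that every $\eps_i$
is $1$. Adding suitable vectors of the chamber, we obtain
$\eta_0,\eta_1,\ldots\in V$ with
\[
\lambda_j(\eta_k)\ge0\quad\text{for all }j,\qquad
\lambda_j(\eta_k)>0\quad\text{for }j\le k .
\]
Fix a basis of $\Gamma$. For $\theta\in V$ let $\lfloor\theta\rfloor\in\Gamma$
be obtained by rounding each coordinate down. Let $E_k$ be the finite set of
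basis vectors that appear in $\eta_k$, and let $O_k$ be the set of sums of
subsets of $E_k$. Put
\[
e_{j,k}=\sum_{e\in E_k}|\lambda_j(e)|,\qquad D_j=\sum_{k<j}e_{j,k}.
\]
Assign distinct positive integers $\nu(k,o)$ to the pairs $(k,o)$ with
$k\in\N$ and $o\in O_k$, and put
\[
L_k=k+\max_{j\le k}D_j+2\max_{o\in O_k}\nu(k,o).
\]
Now choose a real number $s_k>0$ so large that the vectors
$h_k=\lfloor s_k\eta_k/2\rfloor$ and
$\delta_{k,o}=\lfloor s_k\eta_k\rfloor+o$ satisfy
\begin{equation}\label{eq:large}
\lambda_j(h_k)>L_k,\qquad \lambda_j(\delta_{k,o}-h_k)>L_k
\qquad(j\le k,\ o\in O_k).
\end{equation}
This is possible because both quantities equal
$s_k\lambda_j(\eta_k)/2+O(1)$ as $s_k\to\infty$. Finally, define
\[
z_\nu=x_{0,-(2\nu-1)}\prod_{u=1}^{\nu-1}x_{0,-2u},\qquad
c_{k,o}=t^{h_k}\,\sigma_k\,t^{\delta_{k,o}-h_k}\,z_{\nu(k,o)},\qquad
b_k=\sum_{o\in O_k}c_{k,o}.
\]
Note that $b_k$ lies in the ideal generated by $\sigma_k$. The factor
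$z_\nu$ serves as a label from which $(k,o)$ can be recovered.

\begin{defn}
Let $\kappa=(k_1,\ldots,k_s)$ be a finite sequence in $\N$. For $r\le s$,
put $k=k_r$, let $n$ be the number of indices $r'<r$ with $k_{r'}=k$, and
define $o_r\in O_k$ by
\[
\delta_{k,o_r}=\lfloor(n+1)s_k\eta_k\rfloor-\lfloor ns_k\eta_k\rfloor .
\]
The \emph{history} of $\kappa$ is the product
$H(\kappa)=c_{k_1,o_1}\cdots c_{k_s,o_s}$. The empty sequence has history
$1$.
\end{defn}

The element $o_r$ exists because
$\lfloor\alpha+\beta\rfloor-\lfloor\alpha\rfloor-\lfloor\beta\rfloor\in\{0,1\}$
for real $\alpha,\beta$. It depends only on $k_1,\ldots,k_r$. We write
$\pi_r=\delta_{k_1,o_1}+\cdots+\delta_{k_r,o_r}$, with $\pi_0=0$.

\begin{lem}\label{lem:history}
Every history $H(\kappa)$ is a monomial. If $s\ge1$ and $\nu=\nu(k_s,o_s)$,
then, for $1\le u\le2\nu$, the monomial $H(\kappa)$ marks site
$\lambda_0(\pi_s)-u$ on line $0$ if and only if $z_\nu$ marks site $-u$.
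\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:monotone}
\lambda_j(\pi_{r'})\ge\lambda_j(\pi_r)-D_j\qquad(r\le r').
\end{equation}
Consider the factors numbered $r+1,\ldots,r'$. By \eqref{eq:large}, those
with first index at least $j$ increase $\lambda_j$. For $k<j$, those with
first index $k$ have total displacement
$\lfloor n's_k\eta_k\rfloor-\lfloor ns_k\eta_k\rfloor$ for some $n\le n'$.
This differs from $(n'-n)s_k\eta_k$ by a combination of the vectors in $E_k$
with coefficients in $(-1,1)$. As $\lambda_j(\eta_k)\ge0$, these factors
decrease $\lambda_j$ by at most $e_{j,k}$ in total. Summing over $k<j$ gives
\eqref{eq:monotone}.

Now consider the $r$th factor, and put $k=k_r$ and $\nu_r=\nu(k_r,o_r)$. Its
copy of $\sigma_k$ marks the sites $\lambda_j(\pi_{r-1}+h_k)+n$, $|n|\le k$,
on each line $j\le k$. By \eqref{eq:large}, these lie strictly between
$\lambda_j(\pi_{r-1})+D_j$ and $\lambda_j(\pi_r)-2\nu_r$. Its copy of
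$z_{\nu_r}$ marks sites on line $0$ in the interval
$[\lambda_0(\pi_r)-2\nu_r,\ \lambda_0(\pi_r)-1]$. Thus the two copies mark
disjoint sets of sites, and every site marked by the $r$th factor on line
$j$ lies in the open interval
\[
\bigl(\lambda_j(\pi_{r-1})+D_j,\ \lambda_j(\pi_r)\bigr).
\]
If $r<r'$, then $\lambda_j(\pi_r)\le\lambda_j(\pi_{r'-1})+D_j$ by
\eqref{eq:monotone}. So on each line, a later factor marks only sites to the
right of those marked by an earlier factor. Hence no site is marked by two
factors, and $H(\kappa)\ne0$. It also follows that the only marks on line
$0$ in $[\lambda_0(\pi_s)-2\nu,\ \lambda_0(\pi_s)-1]$ come from the last
copy of $z_\nu$.
\end{proof}

\begin{lem}\label{lem:decode}
Suppose that $a$ is a monomial and that $ac_{k,o}=H(k_1,\ldots,k_s)$. Then
$s\ge1$, $(k_s,o_s)=(k,o)$, and $a=H(k_1,\ldots,k_{s-1})$. In particular,
distinct sequences have distinct histories.
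\end{lem}

\begin{proof}
Write $H=H(k_1,\ldots,k_s)$ and $\nu'=\nu(k,o)$. The monomial $H=ac_{k,o}$
has displacement $\pi_s$ and ends in $z_{\nu'}$. So it marks site
$\lambda_0(\pi_s)-u$ on line $0$ whenever $z_{\nu'}$ marks site $-u$. In
particular $H\ne1$, and so $s\ge1$. Let $\nu=\nu(k_s,o_s)$.

If $\nu'<\nu$, then $z_{\nu'}$ marks site $-(2\nu'-1)$ and $z_\nu$ does not.
If $\nu'>\nu$, then $z_{\nu'}$ marks site $-2\nu$ and $z_\nu$ does not. Both
cases contradict Lemma \ref{lem:history}. Hence $(k_s,o_s)=(k,o)$, and
cancelling the monomial $c_{k,o}$ gives $a=H(k_1,\ldots,k_{s-1})$. The last
assertion follows by induction on $s$.
\end{proof}

\begin{prop}\label{prop:sufficient}
If $(\Gamma,\Lambda)$ has a chamber, then $K[G]$ is primitive.
\end{prop}

\begin{proof}
Define a linear map $\varphi:K[G]\to K$ by sending each history to $1$ and
every other monomial to $0$. We claim that $\varphi(ab_k)=\varphi(a)$ for
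every monomial $a$ and every $k$.

If $a$ is not a history, then no $ac_{k,o}$ is a history, by Lemma
\ref{lem:decode}, and both sides are $0$. Suppose that $a=H(\kappa)$, and
let $\kappa'$ be $\kappa$ followed by $k$. By Lemma \ref{lem:decode},
$ac_{k,o}$ is a history exactly when $c_{k,o}$ is the last factor of
$H(\kappa')$. This holds for exactly one $o\in O_k$, so both sides are $1$.

Thus $\varphi$ vanishes on the left ideal $L=\sum_kK[G](1-b_k)$. Since
$\varphi(1)=1$, this left ideal is proper. By Lemma \ref{lem:ideal}, every
nonzero ideal $I$ contains some $b_k$, and so $L+I=K[G]$. Remark
\ref{rem:formanek} now shows that $K[G]$ is primitive.
\end{proof}

Propositions \ref{prop:necessary} and \ref{prop:sufficient} complete the
proof of Theorem \ref{thm:criterion}.

\begin{proof}[Proof of Theorem \ref{thm:example}]
Take the lamplighter group of the arrangement in Example \ref{ex:none}, and
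apply Remark \ref{rem:group}, Proposition \ref{prop:semi} and Theorem
\ref{thm:criterion}.
\end{proof}

To prove Theorem \ref{thm:main} we encode trees in arrangements. Let $S$ be
the set of finite sequences in $\N$. We write $\emptyset$ for the empty
sequence and $sn$ for $s$ followed by $n$. A \emph{tree} is a subset of $S$
closed under taking initial segments, and the trees form a closed subspace
of $\{0,1\}^S$. We use the classical theorem that the set of trees with an
infinite branch is complete analytic, and in particular is not Borel
\cite[Theorem 27.1]{Ke}.

Let $\mathcal P=S\times\{1,2,3\}$, and let $\Gamma$ be free abelian on
symbols
\[
u_s,\ u'_s\quad(s\in S),\qquad w_{P,m}\quad(P\in\mathcal P,\ m\in\N).
\]
Denote the corresponding coordinate functions by $y_s$, $y'_s$ and
$\zeta_{P,m}$. For $s\in S$ define a homomorphism $\Gamma\to\Z$ by
\[
\ell_s=\sum_{n\in\N}y_{sn}-y'_s .
\]
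Given a tree $T$, we attach to each $P\in\mathcal P$ a pair of
homomorphisms:
\[
(\mu_P,\mu'_P)=
\begin{cases}
(y_s,\ y'_s)&\text{if }P=(s,1),\\
(y_\emptyset,\ \ell_s)&\text{if }P=(s,2),\\
(y_\emptyset,\ y_\emptyset)&\text{if }P=(s,3)\text{ and }s\in T,\\
(y_\emptyset,\ -y_s)&\text{if }P=(s,3)\text{ and }s\notin T.
\end{cases}
\]
Let $\Lambda_T$ list the homomorphisms
\begin{equation}\label{eq:list}
\zeta_{P,m},\qquad \mu_P+n\zeta_{P,m},\qquad \mu'_P+n\zeta_{P,m}
\qquad(P\in\mathcal P,\ m,n\in\N),
\end{equation}
using an enumeration of the indices that does not depend on $T$. They are
all nonzero, and they include every coordinate function. Hence
$(\Gamma,\Lambda_T)$ is an arrangement.

\begin{prop}\label{prop:tree}
The arrangement $(\Gamma,\Lambda_T)$ has a chamber if and only if $T$ has an
infinite branch.
\end{prop}

\begin{proof}
Let $C$ be a chamber. Each $\lambda$ in the list \eqref{eq:list} has a
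well-defined sign $\sgn\lambda=\pm1$, such that $(\sgn\lambda)\lambda$ is
nonnegative on $C$ and positive somewhere on $C$. We claim that
\begin{equation}\label{eq:same}
\sgn\mu_P=\sgn\mu'_P\qquad\text{for all }P\in\mathcal P .
\end{equation}
Suppose not. By symmetry we may assume that $\sgn\mu_P=1$ and
$\sgn\mu'_P=-1$. Adding two vectors of $C$, we find $\theta\in C$ with
$\mu_P(\theta)>0>\mu'_P(\theta)$. Since $\theta$ has finitely many nonzero
coordinates, some $\zeta=\zeta_{P,m}$ vanishes at $\theta$. Evaluating at
$\theta$ shows that $\sgn(\mu_P+n\zeta)=1$ and $\sgn(\mu'_P+n\zeta)=-1$ for
all $n\in\N$. Thus $\mu_P+n\zeta\ge0\ge\mu'_P+n\zeta$ on $C$ for all $n$.
Letting $n\to\infty$, we see that $\zeta$ vanishes on $C$, a contradiction.
This proves \eqref{eq:same}.

Replacing $C$ by $-C$ if necessary, we may assume that $\sgn y_\emptyset=1$.
Let $T^+=\{s\in S:\sgn y_s=1\}$. Then $\emptyset\in T^+$, and
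$T^+\subseteq T$ by \eqref{eq:same} for $P=(s,3)$. Let $s\in T^+$. By
\eqref{eq:same} for $P=(s,1)$ and $P=(s,2)$, both $y'_s$ and $\ell_s$ have
sign $1$. Choose $\theta\in C$ with $\ell_s(\theta)>0$. Then
$\sum_ny_{sn}(\theta)>y'_s(\theta)\ge0$, so $sn\in T^+$ for some $n$.
Iterating, we obtain an infinite branch of $T$.

Conversely, let $B\subseteq T$ be the set of finite initial segments of an
infinite branch. Give $y_s$ and $y'_s$ the sign $1$ if $s\in B$ and the sign
$-1$ otherwise. Give $-y_s$ the sign opposite to that of $y_s$, and give
every $\ell_s$ the sign $1$. Then $\mu_P$ and $\mu'_P$ have a common sign
$\eps_P$, which we assign to all entries of \eqref{eq:list} with index $P$.
The resulting cone $C$ contains every vector whose coordinates weakly have
the assigned signs and on which all the $\ell_s$ are nonnegative.

We check that no entry of \eqref{eq:list} vanishes on $C$. The vector
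$\eps_Pw_{P,m}\in C$ deals with $\zeta_{P,m}$ and with the entries having
$n\ge1$. It remains to consider $y_s$, $y'_s$ and $\ell_s$. If $s\in B$, let
$d_s=u_{sn}$, where $sn\in B$. If $s\notin B$, let $d_s=-u'_s$. In either
case $d_s\in C$ and $\ell_s(d_s)=1$, while $\ell_r(d_s)=0$ for $r\ne s$.
Finally, let $e$ be one of the basis vectors $u_s,u'_s$, and let $\eps$ be
the sign assigned to its coordinate function. If $e=u_\emptyset$, then
$\eps e\in C$. Otherwise exactly one $\ell_r$ is nonzero at $e$, and it has
value $\pm1$ there, so $\eps e+d_r\in C$. In both cases the coordinate at
$e$ is nonzero. Hence $C$ is a chamber.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G_T=G(\Gamma,\Lambda_T)$. We regard it as a point of $\mathcal G$ by
using a fixed enumeration of the generators $a_{i,n}$ and $t^e$, where $e$
runs over the basis of $\Gamma$. Whether a given word in these generators is
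trivial depends on only finitely many entries of $\Lambda_T$, and each entry
depends on the membership in $T$ of at most one element of $S$. Hence the
map $T\mapsto G_T$ is continuous.

By Remark \ref{rem:group} and Proposition \ref{prop:semi}, each $G_T$ is
metabelian and residually finite, has trivial FC-centre, and has a
semiprimitive group algebra. By Theorem \ref{thm:criterion} and Proposition
\ref{prop:tree}, the preimage of either set in the theorem is the set of
trees with an infinite branch. So no Borel set agrees with either of them on
the groups $G_T$.

It remains to see that both sets are analytic when $K$ is countable. In that
case $R=K[F_\infty]$ is countable. For $N\in\mathcal G$, let $J_N$ be the
kernel of the map $R\to K[F_\infty/N]$. For fixed $f\in R$, the condition
$f\in J_N$ is clopen in $N$. The algebra $K[F_\infty/N]$ is primitive
exactly when $R$ has a maximal left ideal $L$ with
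$J_N=\{f\in R: fR\subseteq L\}$. The group $F_\infty/N$ has a faithful
irreducible representation exactly when $R$ has a maximal left ideal $L$
with $N=\{g\in F_\infty:(g-1)R\subseteq L\}$. In each case the requirement on
$(N,L)\in\mathcal G\times\{0,1\}^R$ involves only quantifiers over countable
sets, and so is Borel. Both sets are therefore projections of Borel sets,
and the theorem follows.
\end{proof}

\end{document}
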